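\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bs}{\backslash}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Span}{\operatorname{span}}
\def\bA{\mathbf{A}}\def\bB{\mathbf{B}}\def\bD{\mathbf{D}}\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}\def\bJ{\mathbf{J}}\def\bL{\mathbf{L}}\def\bM{\mathbf{M}}
\def\bN{\mathbf{N}}\def\bP{\mathbf{P}}\def\bR{\mathbf{R}}\def\bS{\mathbf{S}}
\def\bU{\mathbf{U}}
\def\af{\mathfrak{a}}\def\gf{\mathfrak{g}}\def\hf{\mathfrak{h}}\def\jf{\mathfrak{j}}
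\def\mf{\mathfrak{m}}\def\nf{\mathfrak{n}}\def\pf{\mathfrak{p}}\def\sfr{\mathfrak{s}}
\def\oX{\overline{X}}

\begin{document}
\title[Number of orbits on flag manifolds]
{The number of orbits of a spherical subgroup on a flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G$ be a connected real semi-simple Lie group of real rank $r$, with
minimal parabolic subgroup $P$ and little Weyl group $W$. We prove that a
closed connected subgroup with an open orbit on $G/P$ has at most $2^r|W|$
orbits. For complex subgroups of a complex group we find the exact maximum.
This proves a conjecture of F.~Knop.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected real semi-simple Lie group with a minimal parabolic
subgroup $P=MAN$. We write $r=\dim A$ for the real rank, $W$ for the little
Weyl group and $\Pi$ for the set of simple restricted roots. A subgroup
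$H$ is called {\it spherical} if it has an open orbit on $G/P$. Kr\"otz and
Schlichtkrull \cite{KS} proved Matsuki's conjecture \cite{Mat} that $H\bs G/P$
is finite for every closed connected spherical $H$. Here we bound the
size of this set. For $w\in W$ let $d(w)$ be the number of $\alpha\in\Pi$
with $w^{-1}\alpha<0$.

\begin{theorem}\label{real thm}
Every closed connected spherical subgroup $H\subset G$ satisfies
$$|H\bs G/P|\le 2^r\,|W|.$$
Every $G$ contains such a subgroup with
$\sum_{w\in W}3^{d(w)}\ge 3^{r/2}|W|$ orbits. If the simple factors of $G$ have
real rank at most one, the upper bound is attained.
\end{theorem}

Thus the largest number of orbits is $|W|$ times a factor between $3^{r/2}$
and $2^r$. By comparison, the induction in \cite[Sect.~2]{KS} leads to the
bound $4^\ell$, where $\ell$ is the length of the longest element of $W$. For
$\operatorname{SL}(n,\R)$ we replace $2^{n(n-1)}$ by $2^{n-1}n!$.

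For complex pairs we obtain the exact maximum. For $I\subset\Pi$ let
$W_I\subset W$ be generated by the corresponding reflections.

\begin{theorem}\label{complex thm}
Let $G$ be a connected complex reductive group, $B=TU$ a Borel subgroup and
$H$ a spherical algebraic subgroup. Then
$$|H\bs G/B|\le\sum_{I\subset\Pi}|W/W_I|=\sum_{w\in W}2^{d(w)},$$
with equality for $H=T[U,U]$.
\end{theorem}

The orbits of $T[U,U]$ were determined by Timashev \cite{Tim94}. That no
spherical subgroup has more orbits was conjectured by Knop, see
\cite[Sect.~6]{GP}, where Gandini and Pezzini prove it for solvable $H$.

Theorem \ref{complex thm} suggests that $\sum_w3^{d(w)}$ is the exact
maximum for every real $G$. We have not been able to prove this beyond the
case stated in Theorem \ref{real thm}.

Finiteness for complex groups is due to Brion \cite{Br86} and Vinberg
\cite{Vin}. For real groups see also Kimelfeld \cite{Kim} and Bien
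\cite{Bien}, and for perfect fields see Knop and Zhgoon \cite{KZ}.
Kobayashi and Oshima \cite{KO} showed by analytic means that the number of
{\it open} orbits is at most $|W|$.

Both proofs sort the orbits by their {\it type}, the conjugacy class of a
maximal split torus in the stabilizer. Over $\C$ this invariant was
introduced by Ressayre \cite{Res}. We first count the orbits of one type. Over $\R$ this
uses Matsuki's method of passing to rank one, and the results of \cite{KS}
in that case. We then label each type by a set of spherical roots, by taking a limit in the
compactification of Knop and Kr\"otz \cite{KK}. The idea of recovering an
orbit from such a limit is due to Brion and Luna \cite{BL}. Over $\R$ each
label accounts for at most $|W|$ orbits. Over $\C$ the label also produces a large
reflection group, and this gives the sharp count.

\section{Reduction to the algebraic case}\label{sect reduction}

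\begin{lemma}\label{normalizer}
A closed connected spherical subgroup $H$ has the same orbits on $G/P$ as
the identity component $H'$ of $N_G(\hf)$.
\end{lemma}

\begin{proof}
By \cite{KS} an $H'$-orbit consists of finitely many $H$-orbits, so one of
them is open in it. As $H$ is normal in $H'$, they are translates of each
other and hence all open. Since $H'$ is connected there is only one.
\end{proof}

By iteration we may assume that $\hf$ is its own normalizer, and hence
algebraic. We may also pass to the adjoint group, and in Theorem
\ref{complex thm} replace $H$ by its identity component. This leads to the
following setting, with $k=\R$ or $k=\C$.

Bold letters denote algebraic groups over $k$, and the corresponding italic
and German letters their $k$-points and Lie algebras. Let $\bG$ be connected
semi-simple of adjoint type and $\bP=\bM\bA\bN$ a minimal parabolic
$k$-subgroup. Here $\bA$ is a maximal split torus, of dimension $r$, and $\bM$
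is connected and anisotropic. The set $\Pi$ is a basis of the character
lattice of $\bA$. Let $\hf$ be a self-normalizing spherical subalgebra and
$\bH=N_\bG(\hf)^\circ$. As the one exception to our convention, $H$ denotes the
{\it identity component} of $\bH(k)$. We must count the $H$-orbits on
$\F=G/P$. Points of varieties are complex unless stated otherwise.

The maximal split tori of a linear $k$-group $\bJ$ are conjugate under the
identity component of $J$, see \cite[Sects.~11 and 14]{BT}. Their dimension is the
{\it split rank} of $\bJ$. It is additive in exact sequences.

\begin{lemma}\label{conjugacy}
If $h\in\bH(\C)$ conjugates a split torus $\bS_1\subset\bH$ to a split
torus $\bS_2$, then the same map $\bS_1\to\bS_2$ is induced by an element of $H$.
\end{lemma}

\begin{proof}
Let $k=\R$, and let $\xi\in\sfr_1$ have algebraic hull $\bS_1$. Both $\xi$
and $\Ad(h)\xi\in\sfr_2$ are $H$-conjugate into a fixed closed Weyl chamber of
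a maximal split torus of a Levi factor of $\bH$. This chamber lies in a closed
Weyl chamber of the complex Levi factor, which meets each conjugacy class at most
once. Hence $\Ad(h)\xi=\Ad(h')\xi$ with $h'\in H$, and $h^{-1}h'$ centralizes $\bS_1$.
\end{proof}

\section{Orbits of a given type}

The {\it type} of an orbit $Hy\subset\F$ is the $H$-conjugacy class of the
maximal split tori of $\bH_y$. We denote a type by any of its members $\bS$.
Let $n(\bS)$ be the number of orbits of type $\bS$, and put
$$W_H(\bS)=N_H(\bS)/Z_H(\bS).$$
Let $\bL=Z_\bG(\bS)$, with little Weyl group $W_L$ and flag manifold $\F_L$.
Let $m(\bS)$ be the number of $Z_H(\bS)$-orbits in $\F_L$ whose stabilizers
have $\bS$ as a maximal split torus. Over $\C$ the next lemma is essentially in
\cite{Res}.

\begin{lemma}\label{formula}
The group $Z_H(\bS)$ has an open orbit on $\F_L$, and
$$n(\bS)=\frac{|W|}{|W_L|}\cdot\frac{m(\bS)}{|W_H(\bS)|}\,.$$
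\end{lemma}

\begin{proof}
The fixed point set $\F^\bS$ consists of $|W/W_L|$ orbits of $L$, each
isomorphic to $\F_L$. For $y\in\F^\bS$ the tangent space
$(\hf/\hf_y)^\bS$ of $(Hy)^\bS$ is the image of $\hf^\bS$. Hence the
$Z_H(\bS)$-orbits in $(Hy)^\bS$ are open in it. So there are countably many
in $\F^\bS$, and by Baire's theorem one of those in $\F_L$ is open.

Let $\F_0$ be the set of $y\in\F^\bS$ for which $\bS$ is maximal split in
$\bH_y$. A torus containing $\bS$ lies in $\bL$, so $\F_0$ meets each $L$-orbit
of $\F^\bS$ in $m(\bS)$ orbits of $Z_H(\bS)$. By conjugacy of maximal split
tori, the orbits of type $\bS$ correspond to the $N_H(\bS)$-orbits in $\F_0$.

It remains to see that $W_H(\bS)$ permutes the $L$-orbits in $\F^\bS$ freely. If
$h\in N_H(\bS)$ preserves $Ly$, then $lh$ fixes $y$ for some $l\in L$. Now
$\bS$ embeds into the center of the reductive quotient of $\bG_y$. Hence $lh$
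centralizes $\bS$, and so does $h$.
\end{proof}

\subsection{Real groups}

Let $k=\R$. Let $\bJ$ be a subgroup of a connected reductive group $\bL$, and
$\Gamma$ an open subgroup of $J$ with an open orbit on $\F_L$. For an
orbit $Y=\Gamma y$ let $c(Y)$ be the split rank of $\bJ_y$. For a simple root
$\alpha$ of $\bL$, an {\it $\alpha$-panel} is a fiber of the projection from $\F_L$ to the
partial flag manifold defined by $\alpha$. It is the flag manifold of a simple
adjoint group of real rank one.

\begin{lemma}\label{panel}
Consider the $\Gamma$-orbits which meet a given panel $\Pc$.
\begin{enumerate}
\item If $c(Y)<c(Y')$, then $Y'\subset\overline Y$.
\item At most two of these orbits have the same value of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bJ_1$ be the image of the stabilizer $\bJ_\Pc$ in the rank one group.
The image $\Gamma_1$ of $\Gamma_\Pc$ is open in $J_1$, and its orbits are the
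sets $Y\cap\Pc$. They are finite in number by \cite{KS}. For $y\in\Pc$ we have
$c(\Gamma y)=c_0+\epsilon(y)$, where $c_0$ is a constant and
$\epsilon(y)\in\{0,1\}$ is the split rank of $(\bJ_1)_y$.

If $\epsilon$ takes the value $1$, fix a non-trivial split torus in $\bJ_1$. It
has two fixed points in $\Pc$, and every orbit with $\epsilon=1$ contains one of
them. Every other point of $\Pc$ flows to both under the identity component of the
real torus. This proves (1), and (2) for $\epsilon=1$.

For $\epsilon=0$ we may replace $\Gamma_1$ by its identity component and use
\cite{KS}. If $\jf_1$ is reductive, then by \cite[Sect.~7.1 and the proof of
Prop.~4.4]{KS} at most two orbits are open, and every other orbit contains a
point fixed by a non-trivial split torus of $\bJ_1$. If $\jf_1$ is not reductive, then
\cite[Lemma 3.1 and the proof of Lemma 3.2]{KS} leave two possibilities.
In the first there are only two orbits. In the second, $\jf_1$ contains an element with non-zero
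component in a Cartan subspace and remaining component in its compact centralizer,
and at most two orbits miss the fixed points of that subspace. In this case
$\jf_1$ contains the Cartan subspace, because it is algebraic.
\end{proof}

\begin{lemma}\label{gallery}
At most $|W_L|$ orbits of $\Gamma$ on $\F_L$ have the minimal value of $c$.
\end{lemma}

\begin{proof}
Let $Q\subset L$ be the stabilizer of a point $o$ in an open orbit, and let
$C_w=Qwo$, $w\in W_L$, be the Schubert cells. As $\Gamma Q$ is open in $L$, every
set $\Gamma C_w$ is open. For an orbit $Y$ call $w$ {\it minimal} if it has
the least length among the elements with $Y\cap C_w\neq\emptyset$.

For each $w\ne1$ fix a decomposition $w=w's_\alpha$ with $\ell(w')<\ell(w)$.
Suppose that $w$ is minimal for $Y$. The $\alpha$-panel through a point of $Y\cap C_w$
contains a point of $C_{w'}$. Let $Y'$ be its orbit. Then $Y$ meets the
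$\alpha$-panel through every point of $Y'$, and the $\alpha$-panel through a point of
$C_v$ lies in $C_v\cup C_{vs_\alpha}$. Hence $w'$ is minimal for $Y'$.
Moreover, $Y$ does not meet the open set $\Gamma C_{w'}\supset Y'$. Thus
$Y'\not\subset\overline Y$, and $c(Y')\le c(Y)$ by Lemma \ref{panel}(1).

By induction $c(\Gamma o)$ is the minimal value of $c$. If $Y$ has this
value, so does $Y'$, and then $Y$ is determined by $Y'$ and $\alpha$ by Lemma
\ref{panel}(2). By induction again, each $w$ is minimal for at most one
orbit with $c(Y)=c(\Gamma o)$.
\end{proof}

With $\Gamma=Z_H(\bS)$ we get $m(\bS)\le|W_L|$. Hence Lemma \ref{formula} gives
\begin{equation}\label{one type}
n(\bS)\le |W|/|W_H(\bS)|\qquad(k=\R).
\end{equation}

\section{Fixed points at infinity}

Let again $k=\R$ or $\C$, and put $X=\bG/\bH$ and $X'=\bG/N_\bG(\hf)$. The
group $N_\bG(\hf)$ is self-normalizing, and $X\to X'$ is a finite covering.
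We use the standard embeddings $X\subset\oX$ and $X'\subset\oX'$ of
\cite[Sects.~7 and 11]{KK}, see also \cite[Sect.~3]{DKKS}. They are
$\bG$-varieties over $k$ with the following properties. Here $\Sigma$ is the set
of spherical roots of $X'$, a linearly independent set of characters of $\bA$.

\begin{enumerate}
\item[(C1)] $\oX'$ is smooth and $\oX'(k)$ is compact. The boundary
$\oX'\setminus X'$ is a normal crossings divisor with smooth components $D_\sigma$,
$\sigma\in\Sigma$. For $\Theta\subset\Sigma$, the points which lie on $D_\sigma$
exactly for $\sigma\notin\Theta$ form a $\bG$-orbit $X'_\Theta$. It contains
an open $\bP$-orbit.
\item[(C2)] $\oX$ is the normalization of $\oX'$ in $X$, and the preimage
$X_\Theta$ of $X'_\Theta$ is a single $\bG$-orbit.
\end{enumerate}

Property (C2) is read off from the local structure of the two embeddings:
both are covered by translates of a chart which is a bundle of affine toric varieties, defined by the
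same cone. For $k=\C$ the variety $\oX'$ is the wonderful compactification
\cite{Kn96}.

We write $x'\in\oX'$ for the image of $x\in\oX$. If $x\in X_\Theta$, then
$\bG_x$ acts on the normal space of $X'_\Theta$ at $x'$ by characters
$\gamma_\sigma$, $\sigma\in\Sigma\setminus\Theta$. Here $\gamma_\sigma$ is the character
on the fiber of $\Oc(D_\sigma)$ at $x'$.

\begin{lemma}\label{branch}
Let $\bS\subset\bG_x$ be a torus on which all $\gamma_\sigma$ are trivial.
Then exactly one irreducible component of $\oX^\bS$ contains $x$, and it meets $X$
in a single orbit of $Z_\bG(\bS)$.
\end{lemma}

\begin{proof}
Choose local coordinates at $x'$ which are $\bS$-eigenfunctions and which include
equations $u_\sigma$ for the $D_\sigma$ through $x'$. The $u_\sigma$ are
invariant, and the fixed point set is defined by the vanishing of the
non-invariant coordinates. Its preimage in $\oX$ is $\oX^\bS$, because $\bS$ is
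connected and the fibers are finite.

Near $x$, the normal variety $\oX$ is a
finite covering of a polydisc, ramified only along the divisors $u_\sigma=0$. It is therefore a
finite quotient of the polydisc in which each $u_\sigma$ is replaced by a root
$u_\sigma^{1/q}$. In that polydisc the preimage of the fixed point set is a
coordinate subspace not contained in any divisor $u_\sigma=0$. Hence $\oX^\bS$ is
irreducible at $x$, and its component through $x$ meets $X$. The irreducible components of $X^\bS$ are
orbits of the connected group $Z_\bG(\bS)$, by the tangent space argument in Lemma \ref{formula}.
\end{proof}

If $g\bH$ lies in this orbit, we obtain an embedding
$$\iota_x:\bS\to\bH,\qquad s\mapsto g^{-1}sg.$$
Up to conjugation in $\bH(\C)$ it is independent of $g$, and it is compatible with
the action of $\bG$ on the pairs $(x,\bS)$.

If $x\in\oX(k)$ is fixed by $\bA$, we let $\bS_x$ be the identity component of the common
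kernel of the $\gamma_\sigma$ in $\bA$. We let $W_x\subset W$ be the image of
$N_G(\bA)\cap G_x$.

\begin{proposition}\label{limit}
For every type $\bS$ there is an $\bA$-fixed point $x\in\oX(k)$ with
$\iota_x(\bS_x)=\bS$ and $|W_x|\le|W_H(\bS)|$.
\end{proposition}

\begin{proof}
Write a point of type $\bS$ as $g^{-1}P$, with $g\in G$ chosen so that
$\bS_1=g\bS g^{-1}\subset\bA$. Then $\bS_1$ is a maximal split torus of
$\bP_z$, where $z=g\bH$. Let $\lambda$ be a regular dominant cocharacter of $\bA$
which has the same fixed points in $\oX$ and $\oX'$ as $\bA$. By compactness the limit
$x=\lim_{t\to0}\lambda(t)z$ exists in $\oX(k)$. It is fixed by $\bA$.

The canonical section of $\Oc(D_\sigma)$ is invariant and has no zero on $X'$. Hence
$\bS_1$ acts trivially on the fibers over the curve $\lambda(t)z'$, and then also on the
fiber over $x'$. Thus $\bS_1\subset\bS_x$.

For the converse let $V\ni x'$ be a smooth irreducible $\bA$-stable locally
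closed subvariety of $\oX'$ whose tangent space is a complement to that of $\bG x'$. The
torus $\bS_x$ acts trivially on $T_{x'}V$, hence on $V$. Let $C^+$ be the set of
points of $\oX'$ which tend to $x'$ under $\lambda$, and let $V^+=V\cap C^+$.
By \cite{BB} these sets are smooth, and their tangent spaces at $x'$ are the positive weight parts of
$T_{x'}\oX'$ and $T_{x'}V$. The positive weight part of $\gf$ is $\nf$. So
the action map $\bN\times V^+\to C^+$ is submersive at $(1,x')$. Its image is
$\lambda$-stable, and hence it is all of $C^+$.

In particular $z'\in\bN V$, so an $\bN$-conjugate of $\bS_x$ fixes $z$. The image of $\bP_z$ in
$\bP/\bN$ then contains $\bS_x$, and $\dim\bS_x\le\dim\bS_1$. Thus
$\bS_x=\bS_1$. The curve $\lambda(t)z$ lies in the component of $\oX^{\bS_x}$ through $x$, and so
$\iota_x(\bS_x)=\bS$.

The finite group $W_x$ fixes the $\gamma_\sigma$. Hence it preserves $\bS_x$ and acts
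trivially on $\bA/\bS_x$, so it acts faithfully on $\bS_x$. For $w\in W_x$ the
embeddings $\iota_x\circ w$ and $\iota_x$ are conjugate in $\bH(\C)$. By Lemma
\ref{conjugacy} this identifies $W_x$ with a subgroup of $W_H(\bS)$.
\end{proof}

\section{Some results on boundary orbits}\label{sect boundary}

Let $Y$ be a homogeneous $\bG$-variety over $k$ with an open $\bP$-orbit, and
let $x\in Y(k)$ be fixed by $\bA$. We define $W_x$ as above and estimate it from below.

Choose $y\in Gx$ in the open $\bP$-orbit and put $\bJ=\bG_y$. Every
$k$-subgroup of $\bM\bA$ is reductive. After moving $y$ by $N$ we therefore have
$\bJ\cap\bP=\bR\ltimes(\bJ\cap\bN)$ with $\bR\subset\bM\bA$. Put
$$\bD=\bA\cap\bR,\qquad d=\dim\bD,\qquad E=\{a\in\bD\mid a^2=1\}.$$
Then $d$ is the split rank of $\bJ\cap\bP$, and $E\subset J$.

Let $\Xc$ be the real span of the $k$-characters of $\bJ^\circ$, viewed as
linear forms on $\jf$, and let $z=\dim\Xc$. The forms which vanish on $\jf\cap\pf$ make up a
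subspace $\Xc_0$ of dimension at least $z-d$. For $\alpha\in\Pi$ let
$\Xc_\alpha$ be the space of restrictions of $\Xc_0$ to
$\jf_\alpha=\jf\cap(\pf+\gf^{-\alpha})$.

\begin{lemma}\label{characters}
\begin{enumerate}
\item $\dim\Xc_\alpha\le1$, and $E$ acts on $\Xc_\alpha$ by $\alpha$.
\item There is a set $\Pi_0\subset\Pi$ with $|\Pi_0|=\dim\Xc_0\ge z-d$ such that
the restriction map $\Xc_0\to\bigoplus_{\alpha\in\Pi_0}\Xc_\alpha$ is an isomorphism.
\item $|W_x|\ge2^{r-z}\,|\overline E|$, where $\overline E$ is the image of $E$
in $\operatorname{GL}(\Xc)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bP_\alpha\supset\bP$ be the parabolic subgroup defined by $\alpha$. A
form in $\Xc_0$ vanishes on the kernel of the action of $\jf\cap\pf_\alpha$
on $\bP_\alpha/\bP$. Its restriction to $\jf\cap\pf_\alpha$ thus comes from the characters of a
group of split rank at most one. Hence $\dim\Xc_\alpha\le1$. Since
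$\jf+\pf=\gf$, we have $\jf_\alpha/(\jf\cap\pf)\simeq\gf^{-\alpha}$ as
$E$-modules. This proves (1).

The spaces $\gf^{-\alpha}$, $\alpha\in\Pi$, generate the sum of the negative root spaces. By
filtering $\gf$ by height we see that the $\jf_\alpha$ and $\jf\cap\pf$ generate $\jf$. So
$\Xc_0$ injects into $\bigoplus_{\alpha\in\Pi}\Xc_\alpha$, and (2) follows from (1).

As $y\in Gx$, the group $\bJ$ contains a $G$-conjugate $\bA'$ of $\bA$, and
$W_x\simeq N_J(\bA')/Z_J(\bA')$. The little Weyl group $W^\circ$ of
$\bJ^\circ$ is a subgroup of it. It is a reflection group of rank $r-z$, so $|W^\circ|\ge2^{r-z}$.
We have $J=\bJ^\circ(k)N_J(\bA')$, and both $\bJ^\circ(k)$ and $Z_J(\bA')$ act
trivially on $\Xc$. The image of $J$ in $\operatorname{GL}(\Xc)$ is therefore a
quotient of $W_x/W^\circ$. This proves (3).
\end{proof}

\begin{proposition}\label{real forms}
If $k=\R$, then $G$ has at most $|W_x|$ orbits on $Y(\R)$.
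\end{proposition}

\begin{proof}
Every $G$-orbit is open and so meets $\bP y$. It suffices to count the
$P$-orbits on $(\bP y)(\R)$. Consider the fibrations
$$\bP y\to\bM\bA/\bR\to\bM\bA/\bA\bR.$$
The group $N$ is transitive on the real points of each real fiber of the first
map. The compact group $M$ is transitive on the real points of any
homogeneous $\bM$-variety with a real point \cite[Lemma 2.1]{DKKS}, in particular on those of
the last variety. The fiber of the second map is $\bA/\bD$. On its real
points $A$ has $|H^1(\R,\bD)|=2^{-d}|E|$ orbits. Thus there are at most
$2^{-d}|E|$ orbits of $G$.

By Lemma \ref{characters}, the elements of $E$ which act trivially on $\Xc$ lie in
the kernel of each $\alpha\in\Pi_0$. Since $\Pi$ is a basis of the character
lattice, there are at most $2^{r-|\Pi_0|}\le2^{r-z+d}$ such elements. Hence
$$|W_x|\ge2^{r-z}\cdot2^{z-r-d}|E|=2^{-d}|E|.\qedhere$$
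\end{proof}

\section{Complex groups}

In this section $k=\C$, so that $\bA$ is a maximal torus and $\bP$ a Borel subgroup.

\subsection{Spherical roots}

We recall some facts on the wonderful variety $\oX'$, see \cite{Luna},
\cite[Sect.~1]{BrL} and \cite[Sect.~30]{Tim}. Let $\Pi^p\subset\Pi$ be the set of simple roots of the
stabilizer of the open $\bP$-orbit.

\begin{enumerate}
\item[(S1)] The elements of $\Sigma$ are non-negative combinations of simple
roots. They are pairwise non-acute and orthogonal to $\Pi^p$. At the point $z_0\in\oX'$
fixed by the opposite Borel subgroup, $\bA$ acts on the fiber of $\Oc(D_\sigma)$ by $\sigma$.
\item[(S2)] The orbit $X'_\Theta$ has rank $|\Theta|$. Let
$K=\Pi^p\cup\supp\Theta$. Then the closure of $X'_\Theta$ is
$\bG\times_{\bP_K^-}F$, where $\bP_K^-$ is the opposite parabolic subgroup defined by $K$, and $F\ni z_0$ is connected and fixed pointwise by the
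radical of $\bP_K^-$.
\item[(S3)] Let $y$ be in the open $\bP$-orbit of $X'_\Theta$. If the identity component of
$\bG_y\cap\bP_\alpha$ acts on $\bP_\alpha/\bP$ through a one-dimensional torus,
then $\alpha$ or $2\alpha$ belongs to $\Theta$.
\item[(S4)] Suppose that $\sigma\in\Sigma$ is not a multiple of a simple root. Then at
most one $\alpha\in\supp\sigma\setminus\Pi^p$ satisfies
$\langle\sigma,\alpha\rangle\le0$. If there is one, then $\supp\sigma$ is of type
$B_n$, $C_n$ or $G_2$.
\end{enumerate}

Statement (S4) comes from the list of spherical roots and their
compatibility with $\Pi^p$ in \cite[Sect.~1.1]{BrL}. Such an $\alpha$ can exist only
for $\sigma=\alpha_1+\dots+\alpha_n$ in $B_n$ (with $\alpha=\alpha_n$), for
$\sigma=\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$ in $C_n$ (with $\alpha=\alpha_1$), and
for $\sigma=\alpha_1+\alpha_2$ in $G_2$ (with $\alpha$ short).

We also need the following facts on a spherical homogeneous space $Y$ of a
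connected reductive group $\bL$, see \cite{BP,Br90} and \cite[Sect.~6]{Kn95}.

\begin{enumerate}
\item[(S5)] The spherical roots of $Y$ are simple roots for a reflection group
$W_Y\subset W_L$ acting on the span of the weights of $Y$. Up to
multiples they do not change under finite coverings. The number of Borel orbits of maximal rank
in $Y$ is at most $|W_L|/|W_Y|$.
\item[(S6)] In a toroidal embedding of $Y$, the spherical roots of an orbit are,
up to multiples, those of $Y$ which lie in the span of its weights. If there are none, the orbit is
horospherical, and its stabilizers have rank equal to the rank of $\bL$ minus the rank of the orbit.
\end{enumerate}

Write $\Sigma=\Sigma_0\sqcup\Sigma_1\sqcup\Sigma_2$ as follows. The set $\Sigma_2$
consists of the spherical roots which are not multiples of simple roots. We identify the
others with the corresponding simple roots. Those in the support
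of an element of $\Sigma_2$ form $\Sigma_1$, and the rest form $\Sigma_0$.

\begin{lemma}\label{overlap}
We have $|\Sigma_1|\le|\Sigma_2|$. In the Dynkin diagram each
$\alpha\in\Sigma_1$ has at most one neighbor in $\Sigma_0\cup\Sigma_1$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Sigma_1$ lie in the support of $\sigma\in\Sigma_2$. By (S1) and (S4) it is the only element of
$\Sigma_0\cup\Sigma_1$ there, which gives the inequality. Moreover,
$\supp\sigma$ is connected and has a multiple edge. Hence the component of $\alpha$
in the diagram is a path, and one neighbor of $\alpha$ lies in $\supp\sigma$.
\end{proof}

\subsection{The sets attached to a type}

For $\Theta\subset\Sigma$ choose $x\in X_\Theta$ and a maximal torus of $\bG_x$.
Let $\bS$ be the identity component of the common kernel of the $\gamma_\sigma$ in this torus, and
let $t(\Theta)$ be the $H$-conjugacy class of $\iota_x(\bS)$. By (C2) it is
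independent of the choices.

\begin{proposition}\label{interval}
For every type $\bS$ there are sets $\Theta\subset\Theta'\subset\Sigma$ with the following properties.
\begin{enumerate}
\item $t(\Theta'')=\bS$ whenever $\Theta\subset\Theta''\subset\Theta'$.
\item With $I=\Sigma_0\setminus\Theta'$,
$$\frac{n(\bS)}{|W|}\le2^{-|\Theta\cap\Sigma_2|}\cdot
\frac{2^{-|(\Sigma_1\cup\Sigma_2)\setminus\Theta'|}}{|W_I|}\,.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x\in X_\Theta$ be as in Proposition \ref{limit}, and let now
$\bL=Z_\bG(\bS_x)$. Let $C$ be the component through $x'$ of the fixed point set of
$\bS_x$ in $\oX'$. It is smooth and projective. The $\bL$-orbit $Y=C\cap X'$
is a finite quotient of $\bL/\bL_z$, where $z$ is the point used in Proposition \ref{limit}. The pair $(\bL,\bL_z)$ is conjugate
to $(Z_\bG(\bS),Z_\bH(\bS))$, so $Y$ is spherical by Lemma \ref{formula}.

{\it Step 1: The structure of $C$ near $x'$.}
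The Weyl group of $\bL_{x'}^\circ\supset\bA$ fixes $\bS_x$ pointwise and fixes the
$\gamma_\sigma$. It is therefore trivial, and $\bL_{x'}^\circ$ is solvable. Let $u$ be the
number of positive roots of $\bL$. Then $\dim\bL x'\ge u$. Since $\bS_x$ acts trivially on the
normal space of $X'_\Theta$, we get
$$\dim C=\dim\bL x'+|\Sigma\setminus\Theta|\ge u+\dim\bA/\bS_x .$$
The opposite inequality holds because $Y$ is spherical for $\bL/\bS_x$. Hence
$\bL_{x'}$ is a Borel subgroup of $\bL$, and the $\gamma_\sigma$,
$\sigma\notin\Theta$, form a basis of $\sfr_x^\perp$.

Let $\bB_L=\bA\bU_L$ be the Borel subgroup of $\bL$ opposite to $\bL_{x'}$. By the
local structure theorem \cite{BLV}, the point $x'$ has a $\bB_L$-stable neighborhood $\bU_L\times Z$
in $C$ with $Z$ affine and $\bA$-stable. Then $Z$ is smooth with
independent tangent weights $\gamma_\sigma$ at $x'$. So it is the $\bA$-module
$\C^{\Sigma\setminus\Theta}$ with these weights, and its coordinate hyperplanes are the
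sets $Z\cap D_\sigma$.

Thus $\bL Z$ is a toroidal embedding of $Y$, and the
weights of $Y$ span $\sfr_x^\perp$. The valuations along the divisors $D_\sigma\cap\bL Z$ are
$\bL$-invariant. Hence every spherical root of $Y$, taken with respect to $\bB_L$, is a
non-negative combination of the $\gamma_\sigma$.

{\it Step 2: Proof of {\rm(1)}.}
Choose $\Theta'\supset\Theta$ maximal such that no spherical root of $Y$ lies in
the span of the $\gamma_\sigma$, $\sigma\in\Theta'\setminus\Theta$. Let
$\Theta\subset\Theta''\subset\Theta'$, and let $p\in Z$ have non-zero coordinates
exactly in $\Theta''\setminus\Theta$. Then $p\in X'_{\Theta''}$.

By (S6) the orbit $\bL p$ is horospherical of rank $|\Theta''\setminus\Theta|$, and
$\bA_p^\circ$ is a maximal torus of $\bL_p$. As it contains $\bS_x$, it is also maximal in
$\bG_p$. It acts on the normal space at $p$ by the $\gamma_\sigma$,
$\sigma\notin\Theta''$, so the identity component of the kernel is $\bS_x$. The component of
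$\oX^{\bS_x}$ through $x$ maps onto $C$, and hence it contains a point above $p$.
Now Lemma \ref{branch} gives $t(\Theta'')=\iota_x(\bS_x)=\bS$.

{\it Step 3: Reflections in $W_Y$.}
For $\sigma\notin\Theta'$, maximality of $\Theta'$ yields a spherical root of $Y$ of the form
$$\beta_\sigma=c_\sigma\gamma_\sigma+\sum_{\tau\in\Theta'\setminus\Theta}c_{\sigma\tau}\gamma_\tau,
\qquad c_\sigma>0.$$
These roots are distinct. The reflection of $W_Y$ in $\beta_\sigma$ is an element of $W_L$, so it fixes
$\sfr_x$ and is a reflection on all of $\af$. We may therefore scale $\beta_\sigma$ to be a
root of $\bG$.

Put $K=\Pi^p\cup\supp\Theta'$ and apply (S2) to $\Theta'$. The point $x'$ lies
above an $\bA$-fixed point of $\bG/\bP_K^-$. After translating all our data by
an element of $W$ we may assume that $x'\in F$. The connected center of the Levi subgroup of
$\bP_K^-$ fixes $F$ pointwise, so it acts on $\Oc(D_\tau)|_F$ by one and the same character at all points. We compare
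$x'$ with $z_0$ and find $\gamma_\tau\equiv\tau$ modulo $\Span K$ for all
$\tau\notin\Theta$. Hence
$$\beta_\sigma\equiv c_\sigma\sigma\pmod{\Span K}.$$

The set $I$ is disjoint from $K$. So for $\alpha\in I$ the root $\beta_\alpha$ is positive, and its support
is a connected subset of $K\cup\{\alpha\}$ containing $\alpha$. Let
$\alpha,\alpha'\in I$ be joined by an edge. The Dynkin diagram has no cycles, so the
supports of $\beta_\alpha$ and $\beta_{\alpha'}$ lie on opposite sides of this
edge. Therefore $\langle\beta_\alpha,\beta_{\alpha'}\rangle$ is a positive multiple of
$\langle\alpha,\alpha'\rangle$. If the edge is multiple, both sides are simply laced, and
$\beta_\alpha,\beta_{\alpha'}$ have the same lengths as $\alpha,\alpha'$. In all cases the order of
$s_{\beta_\alpha}s_{\beta_{\alpha'}}$ is at least that of $s_\alpha s_{\alpha'}$.

The order of a Coxeter group does not decrease when the entries of its
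Coxeter matrix are increased. Indeed, a braid move for the larger matrix, if applicable to a word
which is reduced for the smaller one, is a braid move for the smaller one. By
Tits' solution of the word problem \cite{Tits}, reduced words for distinct
elements thus continue to represent distinct elements. We apply this to the subgroup of $W_Y$ generated by the
reflections in the $\beta_\sigma$, and obtain
$$|W_Y|\ge2^{|(\Sigma_1\cup\Sigma_2)\setminus\Theta'|}\,|W_I|.$$

{\it Step 4: Proof of {\rm(2)}.}
The orbits counted by $m(\bS)$ correspond to the $\bB_L$-orbits of rank
$\dim\bA/\bS_x$ in $\bL/\bL_z$, that is, to those of maximal rank. By (S5), Lemma \ref{formula} and
Proposition \ref{limit},
$$\frac{n(\bS)}{|W|}\le\frac1{|W_x|\,|W_Y|}\,.$$

It remains to show that $|W_x|\ge2^{|\Theta\cap\Sigma_2|}$. We apply Lemma
\ref{characters} to $X_\Theta$, for which $d=r-|\Theta|$. For
$\alpha\in\Pi_0$, the image of $(\bJ\cap\bP_\alpha)^\circ$ in
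$\operatorname{PGL}(2,\C)$ has a non-trivial character. This character vanishes on the Lie algebra of
the stabilizer of a point in the open orbit on $\bP_\alpha/\bP$. The image is therefore a torus, and (S3) gives
$\Pi_0\subset\Theta\setminus\Sigma_2$. Hence
$$r-z\ge r-d-|\Pi_0|\ge|\Theta\cap\Sigma_2|,$$
and Lemma \ref{characters}(3) completes the proof.
\end{proof}

\section{Example: A solvable subgroup with many orbits}\label{sect example}

Let $k=\R$ or $\C$. Choose a non-zero $k$-linear form on $\gf^\alpha$ for each
$\alpha\in\Pi$, and extend it by zero on the other root spaces. Together these forms
define a surjective homomorphism $\psi:N\to k^\Pi$. Put $N_1=\ker\psi$ and
$$H_0=\exp(\af)\,N_1.$$
For $k=\C$ this is the group $T[U,U]$ of \cite{Tim94}.

Each Bruhat cell $NwP/P\simeq N/(N\cap wNw^{-1})$ is stable under $H_0$. By means of
$\psi$, the set of $N_1$-orbits in it is identified with $k^{d(w)}$. The coordinates are indexed by the
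$\alpha\in\Pi$ with $w^{-1}\alpha<0$, and $\exp\af$ scales them independently. The cell
thus splits into $3^{d(w)}$ orbits for $k=\R$, and into $2^{d(w)}$ orbits for
$k=\C$. In particular $H_0$ is spherical.

For $I\subset\Pi$, exactly $|W/W_I|$ elements $w$ satisfy $w^{-1}I<0$. Hence
$\sum_w2^{d(w)}=\sum_I|W/W_I|$. It also follows that the mean of $d(w)$ is $r/2$, so
$\sum_w3^{d(w)}\ge3^{r/2}|W|$ by convexity. If $W=(\mathbb{Z}/2)^r$, then
$\sum_w3^{d(w)}=4^r=2^r|W|$.

\section{Proofs}

In view of Section \ref{sect example} only the upper bounds remain, and we may use the
setting of Section \ref{sect reduction}.

\subsection{Proof of Theorem \ref{real thm}}

For each type $\bS$ choose a point $x(\bS)$ as in Proposition \ref{limit}.
Different types give points in different $G$-orbits. Indeed, suppose that
$x(\bS_2)=gx(\bS_1)$ with $g\in G$. By conjugacy of maximal split tori in the stabilizer we may take
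$g\in N_G(\bA)$. Then $\bS_1$ and $\bS_2$ are conjugate under $\bH(\C)$, and
hence under $H$ by Lemma \ref{conjugacy}.

Fix $\Theta\subset\Sigma$, and let $q$ be the number of $G$-orbits in
$X_\Theta(\R)$. At most $q$ types have $x(\bS)\in X_\Theta$. For each of them,
Propositions \ref{limit} and \ref{real forms} give $|W_H(\bS)|\ge q$, and so
$n(\bS)\le|W|/q$ by (\ref{one type}). Together these types account for at most
$|W|$ orbits. We sum over $\Theta$ and obtain
$$|H\bs G/P|\le2^{|\Sigma|}\,|W|\le2^r\,|W|.\qed$$

\subsection{Proof of Theorem \ref{complex thm}}

Give each $\Theta''\subset\Sigma$ the weight
$$\omega(\Theta'')=2^{-|\Sigma_2|}\;2^{-|\Sigma_1\setminus\Theta''|}\;
|W_{\Sigma_0\setminus\Theta''}|^{-1}.$$
Let $\bS$ be a type, with $\Theta\subset\Theta'$ as in Proposition
\ref{interval}. There are $2^{|(\Theta'\setminus\Theta)\cap\Sigma_2|}$ sets between
$\Theta$ and $\Theta'$ which agree with $\Theta'$ outside $\Sigma_2$. Their total weight
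equals the right hand side of Proposition \ref{interval}(2). By part (1), no
set is used for two different types.

For $K\subset\Pi$ put $\nu(K)=\sum_{I\subset K}|W_I|^{-1}$. We have shown that
\begin{equation}\label{refined}
\frac{|H\bs G/B|}{|W|}\le\sum_{\Theta''\subset\Sigma}\omega(\Theta'')
=\Big(\frac32\Big)^{|\Sigma_1|}\nu(\Sigma_0),
\end{equation}
and we must compare this number with $\nu(\Pi)$.

Let $\alpha\in\Pi\setminus K$. Since $|W_{I\cup\{\alpha\}}|\ge2|W_I|$, we have
$\nu(K\cup\{\alpha\})\le\frac32\nu(K)$. Suppose that $\alpha$ has $j$ neighbors in $K$, and
let $K'$ be obtained from $K$ by deleting them. Then
$$\nu(K\cup\{\alpha\})\ge\nu(K)+\tfrac12\nu(K')
\ge\Big(1+\tfrac12\big(\tfrac23\big)^j\Big)\nu(K).$$
The factor on the right is at least $4/3$ if $j\le1$. It is always at least $31/27$, because $j\le3$.

We start from $\Sigma_0$ and add first the elements of $\Sigma_1$ and then the
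remaining simple roots. By Lemma \ref{overlap} we have $j\le1$ in the first stage.
The second stage has at least $|\Sigma_2|\ge|\Sigma_1|$ steps, as $|\Sigma|\le r$. Hence
$$\nu(\Pi)\ge\Big(\frac43\cdot\frac{31}{27}\Big)^{|\Sigma_1|}\nu(\Sigma_0)
\ge\Big(\frac32\Big)^{|\Sigma_1|}\nu(\Sigma_0).$$
Together with (\ref{refined}) this gives $|H\bs G/B|\le|W|\,\nu(\Pi)=\sum_I|W/W_I|$.\qed

\begin{rmk}
The estimate (\ref{refined}) is often much smaller than the general bound. If no spherical root
is a multiple of a simple root, it says that there are at most $|W|$ orbits.
\end{rmk}

\end{document}
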